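\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\floatname{algorithm}{Procedure}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\seqalg}{\mathsf{seqalg}}
\newcommand{\seqopt}{\mathsf{seqopt}}

\title{Hiring Under Uncertainty by Maximizing One Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the main theorem of Purohit, Gollapudi and Raghavan on hiring under uncertainty. An employer has $k$ positions, time for $t$ offers, and candidates who accept independently with known probabilities. The theorem says that a fixed list of offers, and hence a polynomial-time dynamic program, earns at least half as much as the best adaptive strategy. We show that any set of at most $t$ candidates maximizing an explicit ratio is such a list, in any order. The proof consists of one use of linearity of expectation and two bounds that hold in every outcome. A few more lines give a 2-approximation for parallel offers and a 3-approximation for knapsack hiring, where the original factors were 8 and 10.
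\end{abstract}

\section{Introduction}

An employer facing a deadline can run out of two things, positions and time. Offers to safe candidates use up positions, while offers to strong but reluctant candidates use up time. \citet{pgr} introduced a model of this trade-off and showed that its optimal strategies can be intricate. Their main theorem is that a list fixed in advance nevertheless achieves half of the optimum. Their list is a random path in the optimal decision tree, which leads to our question: \emph{can we write down a good list directly, and check it without looking at the tree?}

Formally, there are $n$ candidates, $k\ge1$ positions and $t\ge1$ time steps. Candidate $i$ has value $v_i\ge0$ and accepts an offer with probability $p_i$, independently of the others. In each step, provided a position is open, the employer may approach one new candidate and hear the answer. A candidate who accepts is hired for good. The \emph{value} of a strategy is the expected sum of the values of its hires. A general strategy may be randomized and may react to earlier answers. A \emph{non-adaptive} strategy works down a fixed list of at most $t$ candidates until the list ends or $k$ have accepted.

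\subsection{Our Contributions}

\begin{itemize}
\item In Section~\ref{sec:seq}, we prove both parts of the main theorem of \citet{pgr}: the adaptivity gap is at most 2, and their dynamic program is a 2-approximation. The bound on the gap uses no induction, submodularity, linear programming or rounding, and it relies on no outside result.
\item In Section~\ref{sec:par}, the same argument gives a 2-approximation for parallel offers.
\item In Section~\ref{sec:knap}, it gives a 3-approximation for knapsack hiring.
\end{itemize}

\subsection{Related Work}

The original proof cuts a random path of the optimal tree into segments and inducts over them. Each segment is handled by integrating over value levels and applying an inequality of \citet{gns}. \citet{bsz} give a shorter tree argument that covers all monotone submodular objectives, including the sum of the $k$ largest values. It inducts on depth, using two independent samples of each element and contracting the objective by both. Neither argument produces a list without the optimal tree.

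Better constants are known by longer arguments. \citet{em} round a linear program to obtain a fraction $1-e^{-k}k^k/k!$ of the optimum for sequential offers and $1-1/e$ for parallel offers. \citet{ss} give a polynomial-time approximation scheme for sequential offers. In these two settings our contribution is the proof, not the constant.

The closest work is that of \citet{gs22}, who prove an adaptivity gap of 2 for a probing problem with $k=1$; the journal version \citep{gs25} treats general $k$. Our upper bound is an instance of their min-max bound, which has a free price parameter. In the 2022 version they minimize the bound over the price. Many sets can tie at that price, so they study a convex envelope to find a suitable one, and then analyze a threshold stopping rule on it. We obtain the price and the set together from one maximization. Every maximizer works, so the selection step disappears, and one identity gives both the upper and the lower bound.

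The ingredients have a history of their own. Splitting value into a price and a surplus is the standard proof of the prophet inequality \citep{sc,kw,dfkl}. Balancing the two terms of a Lagrangian bound, instead of minimizing their sum, is a device of \citet{gms}. Our ratio has the form of the revenue of a multinomial logit assortment, and algorithms for maximizing it are known \citep{meg,rss}. Finally, Section~\ref{sec:knap} borrows the per-unit price of \citet{dfkl}. With no deadline and an arbitrary arrival order, they obtain essentially a factor 3 when all sizes are at most half the budget, and 5 in general.

\section{Sequential Hiring: Who should be on the list?}
\label{sec:seq}

Let $\seqopt$ be the value of the best adaptive strategy. Let $\seqalg$ be the value of the dynamic program of \citet{pgr}, which we recall in Section~\ref{sec:dp}. In this section we prove the following.

\begin{theorem}[\citealp{pgr}]
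\label{thm:main}
In every instance, some non-adaptive strategy has value at least $\frac12\seqopt$. Moreover, $\seqalg\ge\frac12\seqopt$, so the problem has a polynomial-time 2-approximation.
\end{theorem}

\subsection{The adaptivity gap is at most 2}

\begin{algorithm}[H]
\caption{RatioList}
\label{proc:seq}
\begin{algorithmic}[1]
\STATE Among sets of at most $t$ candidates, let $S$ maximize
$\dfrac{\sum_{i\in S}p_iv_i}{k+\sum_{i\in S}p_i}$, and let $\tau$ be the maximum.
\STATE Make offers to $S$ in any fixed order, until $k$ candidates accept or $S$ is exhausted.
\end{algorithmic}
\end{algorithm}

We think of $\tau\ge0$ as the price of a position, and of $w_i=p_i(v_i-\tau)$ as the expected surplus from an offer to $i$. For a set $A$, write $w(A)=\sum_{i\in A}w_i$.

\begin{lemma}
\label{lem:seq}
Every strategy has value at most $2k\tau$, and Procedure~\ref{proc:seq} has value at least $k\tau$.
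\end{lemma}

\begin{proof}
Clearing the denominator in the definition of $\tau$ gives
\begin{equation}
\label{eq:max}
w(A)\le k\tau=w(S)\qquad\text{whenever }|A|\le t.
\end{equation}
Taking $A=S\setminus\{i\}$ shows that $w_i\ge0$ for every $i\in S$.

Fix any strategy. Let $P$ be the random set of candidates who receive offers and $H$ the set who are hired. The decision to approach $i$ is made before $i$'s answer is seen, so it is independent of that answer, and $\Pr[i\in H]=p_i\Pr[i\in P]$. The value of the strategy is therefore
\begin{equation}
\label{eq:val}
\val=\tau\,\E|H|+\sum_i(v_i-\tau)\Pr[i\in H]=\E\big[\,\tau|H|+w(P)\,\big].
\end{equation}
Since $|H|\le k$ and $|P|\le t$, each of the two terms in the last bracket is at most $k\tau$. For Procedure~\ref{proc:seq}, both terms are nonnegative, and one of them equals $k\tau$ because the procedure ends with $|H|=k$ or with $P=S$.
\end{proof}

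This proves the first statement of Theorem~\ref{thm:main}.

\subsection{A polynomial-time 2-approximation}
\label{sec:dp}

\paragraph{The dynamic program.}
The second statement follows as in the original paper. Number the candidates so that $v_1\ge\dots\ge v_n$. Put $D(i,\ell,r)=0$ if $i>n$, $\ell=0$ or $r=0$, and otherwise
\begin{align*}
D(i,\ell,r)=\max\big\{\,&p_i\big(v_i+D(i+1,\ell-1,r-1)\big)+(1-p_i)D(i+1,\ell,r-1),\\
&D(i+1,\ell,r)\,\big\}.
\end{align*}
Here $\ell$ positions and $r$ steps remain, and the two options are to approach $i$ or to skip $i$. We may assume $k,t\le n$, so the table has polynomial size. Following its choices is a strategy of value $\seqalg=D(1,k,t)$.

Now replace each maximum by its first option when $i\in S$ and by its second when $i\notin S$. No entry increases, and the entry at $(1,k,t)$ becomes the value of Procedure~\ref{proc:seq} run in index order. Hence $\seqalg\ge k\tau\ge\frac12\seqopt$, which completes the proof of Theorem~\ref{thm:main}. \qed

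\paragraph{Finding the list.}
Theorem~\ref{thm:main} did not require us to compute $S$. We can do so, however, and this makes Procedure~\ref{proc:seq} a polynomial-time algorithm in its own right. The following known fact also covers the procedures in the next two sections. Appendix~\ref{app} contains a proof.

\begin{claim}
\label{clm:ratio}
Given rationals $c>0$ and $a_i,b_i\ge0$ and an integer $N\ge1$, we can find in polynomial time a set maximizing $\sum_{i\in A}a_i\big/\big(c+\sum_{i\in A}b_i\big)$ subject to $|A|\le N$.
\end{claim}

\paragraph{A tight example.}
Take $k=t=1$ and two candidates with $(p_1,v_1)=(1,1)$ and $(p_2,v_2)=(\varepsilon,1+\frac1{2\varepsilon})$. Their ratios are $\frac12$ and $(\frac12+\varepsilon)/(1+\varepsilon)>\frac12$. Procedure~\ref{proc:seq} thus earns $\frac12+\varepsilon$ when $1$ is available, so the factor 2 cannot be improved for this procedure.

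\section{Making Offers in Parallel}
\label{sec:par}

In the parallel model, a step that begins with $\ell$ open positions may contain up to $\ell$ simultaneous offers. A strategy can now make as many as $kt$ offers, but it slows down as positions fill. We compensate by putting the largest surpluses first.

\begin{algorithm}[H]
\caption{ParallelRatioList}
\label{proc:par}
\begin{algorithmic}[1]
\STATE Choose $S$ and $\tau$ as in Procedure~\ref{proc:seq}, but among sets of at most $kt$ candidates.
\STATE Sort $S$ in non-increasing order of $w_i=p_i(v_i-\tau)$.
\STATE In each of the $t$ steps, if $\ell$ positions are open, make offers to the next $\ell$ candidates of $S$, or to all that remain if there are fewer.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
Procedure~\ref{proc:par} is a 2-approximation in the parallel model.
\end{lemma}

\begin{proof}
Now \eqref{eq:max} holds for $|A|\le kt$, and again $w_i\ge0$ on $S$. The derivation of \eqref{eq:val} is unchanged. Every strategy has $|H|\le k$ and $|P|\le kt$, so its value is at most $2k\tau$.

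It remains to show that $\tau|H|+w(P)\ge k\tau$ in every run of Procedure~\ref{proc:par}. This is clear if $P=S$. Otherwise the list never ran out. At least $k-|H|$ positions were open in every step, so $|P|\ge(k-|H|)t$. Since $P$ is a prefix of the sorted list and $|S|\le kt$,
\[
w(P)\ge\frac{|P|}{|S|}\,w(S)\ge\frac{(k-|H|)t}{kt}\cdot k\tau=(k-|H|)\tau.\qedhere
\]
\end{proof}

\section{Hiring with a Knapsack Constraint}
\label{sec:knap}

We return to one offer per step and replace the $k$ positions by a budget $B>0$. Candidate $i$ has size $s_i\ge0$, and the hires must satisfy $s(H)=\sum_{i\in H}s_i\le B$. An offer to a candidate who does not fit can earn nothing, so we assume that strategies make no such offers and that every $s_i\le B$. The price $\tau$ is now charged per unit of budget.

\begin{algorithm}[H]
\caption{KnapsackRatioList}
\label{proc:knap}
\begin{algorithmic}[1]
\STATE Among sets of at most $t$ candidates, let $S$ maximize
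$\dfrac{\sum_{i\in S}p_iv_i}{B/2+\sum_{i\in S}p_is_i}$, and let $\tau$ be the maximum.
\STATE Make offers to $S$ in non-increasing order of size, until the next candidate does not fit in the remaining budget or $S$ is exhausted.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
Procedure~\ref{proc:knap} is a 3-approximation for knapsack hiring.
\end{lemma}

\begin{proof}
Put $w_i=p_i(v_i-\tau s_i)$. Clearing the denominator gives $w(A)\le\tau B/2=w(S)$ whenever $|A|\le t$, and so $w_i\ge0$ on $S$. As in \eqref{eq:val}, every strategy satisfies
\[
\val=\tau\,\E[s(H)]+\sum_i(v_i-\tau s_i)\Pr[i\in H]=\E\big[\,\tau s(H)+w(P)\,\big]\le\tfrac32\tau B.
\]
For Procedure~\ref{proc:knap}, both terms in the last bracket are nonnegative, so it suffices to show that one of them is always at least $\tau B/2$. If $P=S$, then $w(P)=\tau B/2$. Otherwise the procedure stopped at a candidate $j$ with $s(H)+s_j>B$. Since $s_j\le B$, somebody was hired before $j$, and the ordering gives $s(H)\ge s_j$. Hence $s(H)>B/2$.
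\end{proof}

\section{Conclusions}

Maximizing one ratio sets a price at which the positions and the offers are worth the same amount. No strategy can collect more than both amounts, and the list collects at least one of them. Because this comparison holds outcome by outcome, it carries over with little change to parallel offers and to budgets.

\appendix
\section{Appendix: Deferred Proof}
\label{app}

\begin{proof}[Proof of Claim~\ref{clm:ratio}]
We follow the geometric method of \citet{rss}. Consider the $n$ lines $f_i(x)=a_i-b_ix$ together with the zero line. The points where two distinct lines cross cut the real axis into $O(n^2)$ open intervals. On each interval $I$, the order and the signs of the $f_i$ are constant. Let $A_I$ index the $N$ highest positive lines on $I$, or all the positive lines if there are fewer. We find it by sorting at one rational point of $I$. The set $A_I$ maximizes $\sum_{i\in A}f_i(x)$ subject to $|A|\le N$ for every $x\in I$, and by continuity for every $x$ in the closure of $I$.

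Let $S$ attain the optimal ratio $\tau$, and take an interval $I$ whose closure contains $\tau$. Then
\[
\sum_{i\in A_I}f_i(\tau)\ge\sum_{i\in S}f_i(\tau)=c\tau,
\]
which says that the ratio of $A_I$ is at least $\tau$. It therefore suffices to return the best of the $O(n^2)$ sets $A_I$.
\end{proof}

\end{document}
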